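\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title{Analyticity in wall-crossing formulas via majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kontsevich and Soibelman that analyticity is an open and closed condition on stability data for vector fields on a torus. The analytic part of the proof is one majorant estimate. It works for arbitrary central charges and sectors. As a by-product we confirm their conjecture that stability data are analytic exactly when the elements attached to all strict sectors are analytic.
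\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Analytic stability data and factorization}

Let $Vect_\Gamma$ be the Lie algebra of algebraic vector fields on the torus $Hom(\Gamma,\C^\ast)$, where $\Gamma\simeq\Z^n$. Stability data on $Vect_\Gamma$ can be encoded by a central charge and finitely many formal automorphisms of the torus, one for each sector of a cyclic cover of $\C-\{0\}$. Such a collection is called a representative. The data are {\it analytic} if some representative is given by convergent series. The main result of [KoSo2] (Section 3.5 there) is the following.

\medskip
\noindent{\bf Main Theorem.} {\it The set $Stab^{an}(Vect_\Gamma)$ of analytic stability data is both open and closed in $Stab(Vect_\Gamma)$.}
\medskip

The difficulty is to show that the ordered factors in a decomposition $g=g_+g_-$ converge whenever $g$ does. In [KoSo2] this is done for rational central charges and rational rays. One reglues a neighborhood of two projective lines in a blown-up toric surface, and applies Douady's theorem to a family of rational curves. An induction on Farey fractions treats the other slopes, and a further reduction treats lattices of higher rank. To deduce the Main Theorem one repeats, for analytic groups, the eight-step combinatorial argument of the Appendix of loc.\ cit., and approximates arbitrary stability data by rational ones. We know of no other earlier proof.

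Our proof uses none of these steps. Write $g(x)=xe^{u(x)}$, and take as the unknown the {\it inverse} of the left factor, $g_+^{-1}(x)=xe^{v(x)}$. Then the identity $g_+^{-1}g=g_-$ gives
$$v=-\big[u(xe^{v})\big]_+,$$
where $[\ \cdot\ ]_+$ erases some of the monomials. Erasing monomials does not increase a majorant. Therefore $v$ converges for the same reason that the inverse of an analytic germ converges. It does not matter which monomials are erased, so rationality and rank play no role. The combinatorics of covers is replaced by an explicit recursion, which recovers the stability data from any representative.

The two ingredients of the estimate are classical. One is Cauchy's method of majorants. The other is the idea of solving for the inverse of one factor by means of a projection. This is Bogoliubov's recursion for the Birkhoff decomposition in renormalization theory (see [CoKr], [MePa]). For formal diffeomorphisms of the line, the stability of subgroups under the Birkhoff decomposition was studied in [Me]. The opposite problem, namely convergence of an ordered product whose factors obey growth conditions, is treated in [Br] and in [KoSo2], Section 3.8. The formalism of stability data and cyclic covers is due to [KoSo1,2]. We take the definitions from these papers and do not rely on their results.

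\subsection{Contents of the paper}

Section \ref{formal} is purely algebraic. It contains the definitions, the recursion (Lemma \ref{recursion}) and its application to nearby central charges (Lemma \ref{nearby}). Section \ref{analytic} contains the estimate (Lemma \ref{majorant}) and the proof of the Main Theorem. On the way we obtain Conjecture 3.4.4 of [KoSo2] for all strict sectors, which are the sectors whose group elements are defined for arbitrary stability data.

In [KoSo2] the topology is described both by representatives and by continuous families. We use the first description, as does the proof given there. Section \ref{final} is a complement, in which the theorem is proved directly for the second description as well.

\section{Stability data and their representatives}\label{formal}

We fix an identification $\Gamma=\Z^n$, and denote by $|\cdot|$ the standard norms on $\Gamma_\R=\R^n$ and on $\C^n$. In this section $\g=\oplus_{\gamma\in\Gamma}\g_\gamma$ is any graded Lie algebra in characteristic zero.

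\subsection{Cones, sectors and factors}\label{cones}

By a {\it cone} we mean a closed convex cone $C\subset\Gamma_\R$ containing no line. Given $C$, we choose a linear function $\deg:\Gamma\to\Z$ such that $\deg\gamma\ge|\gamma|$ on $C\cap\Gamma$. Let $G_C$ be the group of the pronilpotent Lie algebra $\prod_{\gamma\in C\cap\Gamma-\{0\}}\g_\gamma$. The {\it support} of $g\in G_C$ is the set of $\gamma$ at which $\log g$ has a non-zero component. Elements with the same logarithm are identified, and products do not depend on the ambient cone.

If $S\subset C-\{0\}$ is closed under addition, the elements supported in $S$ form a subgroup $G_S$. If $C-\{0\}=S_+\sqcup S_-$ with both parts closed under addition, then every $g\in G_C$ has a unique decomposition
$$g=g_+g_-,\qquad g_\pm\in G_{S_\pm}.$$
Indeed, the Campbell--Hausdorff formula determines the degree $m$ part of $\log g_++\log g_-$ from that of $\log g$ and from commutators of the parts of $\log g_\pm$ of lower degree. The same induction shows that the supports of $g_\pm$ consist of sums of vectors from the support of $g$.

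We say that the ray $\R_{>0}\,e^{-\sqrt{-1}\theta}$ has {\it phase} $\theta$, so that phases increase clockwise. An interval in $\R$ will also denote the sector formed by the corresponding rays. It is {\it strict} if its length is less than $\pi$.

A {\it central charge} is a homomorphism $Z:\Gamma\to\C$, which we extend linearly to $\Gamma_\R$. For a closed strict sector $W$ and $K>0$ put
$$P_Z(W,K)=\{y\in\Gamma_\R\ |\ Z(y)\in W,\ |y|\le K|Z(y)|\}.$$
We need two elementary properties of these sets.

\begin{itemize}
\item[(P1)] If $W$ has length at most $\pi-2\epsilon$, where $\epsilon>0$, then any non-empty finite sum of vectors from $P_Z(W,K)$ lies in $P_Z(W,K/\sin\epsilon)$.
\item[(P2)] If $0<\eta\le\pi/6$ and $\|Z-Z'\|\le K^{-1}\sin\eta$, then
$$P_Z([s,s'],K)\subset P_{Z'}([s-\eta,s'+\eta],2K).$$
\end{itemize}
For (P1), projection to the bisector of $W$ gives $|\sum z_j|\ge\sin\epsilon\cdot\sum|z_j|$ for $z_j\in W$. For (P2), note that $|Z'(y)-Z(y)|\le\sin\eta\cdot|Z(y)|$ on the first set.

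Let $V$ be an open sector of length at most $\pi$. The group $G_V=G_{V,Z}$ is the union of the $G_C$ over all cones with $Z(C-\{0\})\subset V$. By compactness and (P1), it consists precisely of the elements supported in some $P_Z(W,K)$ with $W\subset V$ closed.

The {\it phases} of $g\in G_V$ are the phases of the $Z(\gamma)$ for $\gamma$ in its support. They are always taken in the interval $V$. The elements with phases in a given subinterval form a subgroup. If $V$ is partitioned into finitely many consecutive intervals, then by the above $g$ is uniquely an ordered product of elements with phases in these intervals. We call them {\it factors} of $g$.

For $\theta\in\R$ we denote by $R_\theta(g)$ the factor with phases in $V\cap[\theta,\infty)$. It does not change when $g$ is multiplied on the left by an element with phases less than $\theta$. Hence
\begin{equation}\label{right}
R_\theta(fg)=R_\theta\big(R_\theta(f)\,g\big),\qquad f,g\in G_V.
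\end{equation}

\subsection{Reminder on stability data and topology}

\begin{defn}
Stability data $\sigma$ on $\g$ are a central charge $Z$ together with elements $a(\gamma)\in\g_\gamma$, $\gamma\ne0$, subject to the Support Property: there is $K>0$ such that $|\gamma|\le K|Z(\gamma)|$ whenever $a(\gamma)\neq0$.
\end{defn}

This form of the Support Property is equivalent to the one with a quadratic form. In one direction take the form $K^2|Z(y)|^2-|y|^2$, and in the other use compactness of the unit sphere.

For a ray $l$ put $A_l=\exp\sum_{Z(\gamma)\in l}a(\gamma)$. For a strict sector $W$ let $A_W=A_W^\sigma$ be the clockwise product of the $A_l$ over $l\subset W$, with $A_\emptyset=1$. If $\overline W\subset V$, then $A_W\in G_V$, its phases lie in $W$, and its factors are the elements $A_{W'}$ for subsectors $W'\subset W$.

An {\it open cyclic cover} with $N$ sectors is a sequence of intervals $V_i=(\alpha_i,\beta_i)$, $i\in\Z$, of length at most $\pi$, such that
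$$\alpha_i\le\alpha_{i+1}<\beta_i\le\beta_{i+1},\qquad V_{i+N}=V_i+2\pi.$$
A system of {\it cuts} is a non-decreasing sequence $\theta_i\in V_{i-1}\cap V_i$ with $\theta_{i+N}=\theta_i+2\pi$. We then write $W_i=[\theta_i,\theta_{i+1})$, so that $A_{W_i}\in G_{V_i}$.

\begin{defn}
An $N$-periodic sequence $g_i\in G_{V_i}$ represents $\sigma$ if there is an $N$-periodic sequence $h_i\in G_{V_{i-1}\cap V_i}$ such that
\begin{equation}\label{rep}
h_i\,g_i=A_{W_i}\,h_{i+1}\qquad\text{for all }i.
\end{equation}
\end{defn}

Thus the representatives form the orbit of $(A_{W_i})$ under $\prod_{i\bmod N}G_{V_{i-1}\cap V_i}$. This orbit is the point corresponding to $\sigma$ in the quotient set of [KoSo2], Section 2.3. It does not depend on the cuts. Indeed, lowering the cuts to $\theta_i'\le\theta_i$ replaces $h_i$ by $A_{[\theta_i',\theta_i)}h_i$, and any two systems can be lowered to their minimum.

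For a representative $(g_i)$ of $\sigma$ and a neighborhood $U$ of $Z$, let $\NN((g_i),U)$ be the set of stability data which have central charge in $U$ and are represented by the same $(g_i)$. By definition these sets form a basis of neighborhoods of $\sigma$ in $Stab(\g)$ ([KoSo2], Definition 2.5.1). Our argument applies to every cover and every representative, so we never have to compare different choices.

\subsection{Recovering stability data from a representative}

In what follows the phases of $g_i$ and $h_i$ are taken in $V_i$. We call the cuts {\it adapted} to $(g_i)$ if, for each $i$, all phases of $g_i$ are at least $\theta_i$. The cuts $\theta_i=\alpha_i+\epsilon$ are adapted for all small $\epsilon>0$.

\begin{lmm}\label{recursion}
Suppose that (\ref{rep}) holds with adapted cuts. Fix $k\in\Z$ and put
$$r_{k-N}=1,\qquad r_{i+1}=R_{\theta_k}(r_i\,g_i)\quad\text{for }k-N\le i<k,$$
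where the $i$-th step is performed in $G_{V_i}$. Then these elements are well defined and $r_k=h_k$.
\end{lmm}

{\it Proof.} Write $R=R_{\theta_k}$. We have $R(h_{k-N})=1$, since the interval $V_{k-N}$ lies below $\theta_k$. For $i<k$ the phases of $A_{W_i}$ are less than $\theta_k$. Hence (\ref{rep}) and (\ref{right}) give
$$R(h_{i+1})=R(A_{W_i}h_{i+1})=R(h_ig_i)=R\big(R(h_i)\,g_i\big).$$
By induction $r_i=R(h_i)\in G_{V_{i-1}\cap V_i}$.

It remains to see that $R(h_k)=h_k$. The phases of $h_{k+N}$ are at least $\theta_k$, since $V_{k+N}$ lies above $\theta_k$. For $i\ge k$ the phases of $A_{W_i}$ and $g_i$ are also at least $\theta_k$. The formula $h_i=A_{W_i}h_{i+1}g_i^{-1}$ therefore carries this property from $h_{k+N}$ down to $h_k$. $\blacksquare$

\begin{lmm}\label{nearby}
Let $(g_i)$ represent stability data $\sigma$ with central charge $Z$. There are cuts and a neighborhood $U$ of $Z$ such that, for every $\sigma'\in\NN((g_i),U)$, the sequence $(A^\sigma_{W_i})$ represents $\sigma'$ and the sequence $(A^{\sigma'}_{W_i})$ represents $\sigma$.
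\end{lmm}

{\it Proof.} Take $\theta_i=\alpha_i+\epsilon$ with $\epsilon>0$ small. By (P2) we can choose $\epsilon$, $K$ and $U$ so that $g_i$ is supported in $P_{Z'}([\theta_i,\beta_i-\epsilon],K)$ for all $i$ and all $Z'\in U$. In particular the cuts are adapted for each $Z'\in U$.

Let $\sigma'$ have central charge $Z'$, and let $h_i$ and $h'_i$ be the elements in (\ref{rep}) for $\sigma$ and $\sigma'$ respectively. It suffices to show that, if $U$ is small enough,
$$h_k\in G_{V_{k-1}\cap V_k,\,Z'}\quad\text{and}\quad h'_k\in G_{V_{k-1}\cap V_k,\,Z}\qquad\text{for all }k.$$
Indeed, then $(g_i)$, $(A^\sigma_{W_i})$ and $(A^{\sigma'}_{W_i})$ lie in one orbit for either central charge. The first inclusion follows from (P2), since the finitely many elements $h_k$ do not depend on $\sigma'$.

For the second inclusion we compute $h_k'$ by Lemma \ref{recursion}, using $Z'$. Suppose that $r_i$ is supported in $P_{Z'}([\theta_i,\beta_i-\epsilon],L)$ with $L\ge K$. This holds for $r_{k-N}=1$ with $L=K$. The support of $r_{i+1}$ consists of sums of vectors from the supports of $r_i$ and $g_i$, and its phases are at least $\theta_k\ge\theta_{i+1}$. By (P1) it lies in $P_{Z'}([\theta_{i+1},\beta_i-\epsilon],L/\sin\epsilon)$. As $\beta_i\le\beta_{i+1}$, the induction continues. After $N$ steps we find that $h'_k$ is supported in
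$$P_{Z'}\big([\alpha_k+\epsilon,\beta_{k-1}-\epsilon],\ K/\sin^N\epsilon\big).$$
Neither the interval nor the constant depends on $\sigma'$. So (P2) with $\eta=\epsilon/2$ gives the second inclusion for small $U$. $\blacksquare$

\section{Analytic stability data}\label{analytic}

From now on $\g=Vect_\Gamma$ is the Lie algebra of derivations of $\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. The component $\g_\gamma$ is spanned by $x^\gamma x_j\partial/\partial x_j$, $1\le j\le n$.

\subsection{Analytic transformations}

Fix a cone $C$ and a function $\deg$ as in Section \ref{cones}. For a series $f=\sum_{\gamma\in C\cap\Gamma}f_\gamma x^\gamma$ with coefficients in $\C$ or $\C^n$, and for $t>0$, put
$$\|f\|_t=\sum_\gamma|f_\gamma|\,t^{\deg\gamma}\in[0,\infty].$$
The series is {\it analytic} if its coefficients grow at most exponentially in $|\gamma|$. Equivalently, $\|f\|_t<\infty$ for some $t$. If in addition $f_0=0$, then $\|f\|_t\to0$ as $t\to0$. The norms $\|\cdot\|_t$ are submultiplicative. It follows that a scalar series $f$ with $f_0=0$ is analytic iff $e^f$ is.

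An element $g\in G_C$ acts on finite sums of series $x^\mu f$, $\mu\in\Gamma$, as the exponential of a derivation. It is a continuous algebra automorphism. Hence
$$g(x^\gamma)=x^\gamma e^{\langle\gamma,u^g\rangle},\qquad\gamma\in\Gamma,$$
where $u^g$ is the $\C^n$-valued series with components $\log(g(x_j)/x_j)$. It has no constant term. If $g\in G_S$, then only monomials $x^\gamma$ with $\gamma\in S$ occur in $u^g$.

\begin{defn}
An element $g\in G_C$ is analytic if all the series $g(x^\gamma)/x^\gamma$ are analytic or, equivalently, if $u^g$ is analytic.
\end{defn}

This property does not depend on the cone, and it involves no central charge.

For $\C^n$-valued series $u,v$ without constant terms write $u(xe^v)=\sum_\gamma u_\gamma x^\gamma e^{\langle\gamma,v\rangle}$. Applying $p\in G_C$ to $g(x_j)$ we get
\begin{equation}\label{product}
u^{pg}=u^p+u^g(xe^{u^p}).
\end{equation}
Since $\|e^{\langle\gamma,v\rangle}\|_t\le e^{|\gamma|\,\|v\|_t}$ and $|\gamma|\le\deg\gamma$, we also have
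\begin{equation}\label{bound}
\|u(xe^v)\|_t\le\|u\|_{et}\qquad\text{whenever }\|v\|_t\le1.
\end{equation}

\subsection{Analyticity of factors}

\begin{lmm}\label{majorant}
Let $p,g\in G_C$. Suppose that $g$ is analytic and that no monomial occurs in both $u^p$ and $u^{pg}$. Then $p$ is analytic.
\end{lmm}

{\it Proof.} Put $u=u^g$ and $v=u^p$, and choose $t>0$ with $\|u\|_{et}\le1$. Let $v_{\le m}$ be the part of $v$ of degree at most $m$, so that $v_{\le0}=0$. By (\ref{product}) and the hypothesis, each non-zero coefficient of $v$ is minus the corresponding coefficient of $u(xe^v)$. Since $u$ has no constant term, $u(xe^v)$ agrees with $u(xe^{v_{\le m}})$ in degrees at most $m+1$. So if $\|v_{\le m}\|_t\le1$, then by (\ref{bound})
$$\|v_{\le m+1}\|_t\le\|u(xe^{v_{\le m}})\|_t\le\|u\|_{et}\le1.$$
By induction $\|v\|_t\le1$. $\blacksquare$

\begin{thm}\label{factors}
The analytic elements form a subgroup of $G_C$. If $C-\{0\}=S_+\sqcup S_-$ with both parts closed under addition, and $g=g_+g_-$ is analytic with $g_\pm\in G_{S_\pm}$, then $g_+$ and $g_-$ are analytic. In particular, for any central charge, all factors of an analytic element of $G_V$ are analytic.
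\end{thm}

{\it Proof.} A product of analytic elements is analytic by (\ref{product}) and (\ref{bound}) with $t$ small. The inverse of an analytic element $g$ is analytic by Lemma \ref{majorant} with $p=g^{-1}$, because $u^{pg}=0$.

Now take $p=g_+^{-1}$, so that $pg=g_-$. The exponents occurring in $u^p$ lie in $S_+$, and those occurring in $u^{pg}$ lie in $S_-$. By Lemma \ref{majorant} the element $p$ is analytic. Hence so are $g_+=p^{-1}$ and $g_-=pg$. The last assertion follows by splitting off one factor at a time. $\blacksquare$

\subsection{Analyticity in all sectors}

The following is Definition 3.4.1 of [KoSo2].

\begin{defn}
Stability data on $Vect_\Gamma$ are analytic if, for some open cyclic cover, they have a representative consisting of analytic elements.
\end{defn}

\begin{prp}\label{criterion}
Stability data $\sigma$ are analytic iff $A^\sigma_W$ is analytic for every strict sector $W$.
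\end{prp}

{\it Proof.} The condition is sufficient, since $(A_{W_i})$ is a representative. Conversely, let $(g_i)$ be an analytic representative, and choose adapted cuts. Lemma \ref{recursion} obtains each $h_k$ from the $g_i$ by multiplying and taking factors finitely many times. By Theorem \ref{factors} all $h_k$ are analytic, and hence so are the elements $A_{W_i}=h_ig_ih_{i+1}^{-1}$. Any $A_W$ is a finite product of elements $A_{W\cap W_i}$. These are factors of the $A_{W_i}$, so Theorem \ref{factors} applies again. $\blacksquare$

\subsection{Open and closed property}

{\it Proof of the Main Theorem.} Let $\sigma$ be arbitrary stability data, and let $(g_i)$ be any representative. Take the cuts and the neighborhood $U$ from Lemma \ref{nearby}, and let $\sigma'\in\NN((g_i),U)$.

If $\sigma$ is analytic, then $(A^\sigma_{W_i})$ is an analytic representative of $\sigma'$, by Proposition \ref{criterion} and Lemma \ref{nearby}. If $\sigma'$ is analytic, then in the same way $(A^{\sigma'}_{W_i})$ is an analytic representative of $\sigma$. Thus the neighborhood $\NN((g_i),U)$ lies either in $Stab^{an}(Vect_\Gamma)$ or in its complement. Both sets are therefore open. $\blacksquare$

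\section{Final remarks}\label{final}

\subsection{Continuous families}

The second description of the topology ([KoSo1], Section 2.3 and [KoSo2], Section 2.4) is in terms of families. A continuous family $(\sigma_b)_{b\in B}$ in that sense has the following properties at each $b_0\in B$.

\begin{itemize}
\item[a)] The central charge $Z_b$ is continuous at $b_0$.
\item[b)] The Support Property holds with one constant $K$ near $b_0$. (In loc.\ cit.\ one asks for a common quadratic form. This gives a common $K$ by a) and compactness.)
\item[c)] If $W$ is a closed strict sector whose boundary contains no $Z_{b_0}(\gamma)$ with $a_{b_0}(\gamma)\ne0$, then each graded component of $\log A_W^{\sigma_b}$ is constant near $b_0$. The neighborhood may depend on the component.
\end{itemize}

In this description $Stab(\g)$ is a space locally homeomorphic to $Hom(\Gamma,\C)$ whose tautological family is continuous. So the next Proposition gives the Main Theorem in this setting too, without appeal to the equivalence of the two descriptions. Its proof combines Section \ref{analytic} with the usual wall-crossing invariance of the elements $A_W$.

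\begin{prp}
Let $(\sigma_b)_{b\in B}$ be a family of stability data on $Vect_\Gamma$ satisfying a)--c), with $B$ locally connected. Then the set of $b$ for which $\sigma_b$ is analytic is open and closed.
\end{prp}

{\it Proof.} Put $\eta=\pi/10$. The statement is local. So we may assume that $B$ is connected, that one constant $K$ serves for all $\sigma_b$, and that $\|Z_b-Z_c\|\le K^{-1}\sin\eta$ for all $b,c\in B$.

Fix $c\in B$ and a sector $W\subset[\theta,\theta+\eta]$. Choose $s\in(\theta-2\eta,\theta-\eta)$ and $s'\in(\theta+2\eta,\theta+3\eta)$. By (P2) all the elements $A^{\sigma_b}_{[s,s']}$ lie in $G_C$, where $C$ is the cone generated by $P_{Z_c}([\theta-3\eta,\theta+4\eta],2K)$. Let $F_b$ be the factor of $A^{\sigma_b}_{[s,s']}$ whose phases with respect to $Z_c$ lie in $W$.

By (P2), a change of $s$ multiplies $A^{\sigma_b}_{[s,s']}$ on the left by an element with $Z_c$-phases less than $\theta$. A change of $s'$ multiplies it on the right by an element with $Z_c$-phases greater than $\theta+\eta$. Hence $F_b$ does not depend on $s$ and $s'$.

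Given $b_0\in B$, we can therefore choose $s,s'$ so that c) applies to $[s,s']$, since only countably many values are excluded. Each graded component of $\log F_b$ depends on finitely many components of $\log A^{\sigma_b}_{[s,s']}$, so it is constant near $b_0$. As $B$ is connected, $F_b=F_c=A_W^{\sigma_c}$ for all $b$.

Suppose that some $\sigma_b$ is analytic. Then $A_W^{\sigma_c}=F_b$ is analytic by Proposition \ref{criterion} and Theorem \ref{factors}. This holds for all $W$ of length at most $\eta$, and hence, by taking products, for all strict $W$. Thus every $\sigma_c$ is analytic. $\blacksquare$

\vspace{5mm}

{\bf References}

\vspace{2mm}

[Br] T. Bridgeland, Riemann-Hilbert problems from Donaldson-Thomas theory, arXiv:1611.03697.

\vspace{2mm}

[CoKr] A. Connes, D. Kreimer, Renormalization in quantum field theory and the Riemann-Hilbert problem I, Comm. Math. Phys. 210 (2000), 249--273.

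\vspace{2mm}

[KoSo1] M. Kontsevich, Y. Soibelman, Stability structures, motivic Donaldson-Thomas invariants and cluster transformations, arXiv:0811.2435.

\vspace{2mm}

[KoSo2] M. Kontsevich, Y. Soibelman, Analyticity and resurgence in wall-crossing formulas, arXiv:2005.10651.

\vspace{2mm}

[Me] F. Menous, The Birkhoff decomposition in groups of formal diffeomorphisms, C. R. Acad. Sci. Paris, Ser. I 342 (2006), 737--740.

\vspace{2mm}

[MePa] F. Menous, F. Patras, Renormalization: a quasi-shuffle approach, arXiv:1703.07304.

\end{document}
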